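# Normal subgroups of the automorphism group of a recursively saturated model of arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a countable recursively saturated model of Peano arithmetic, and let $g\neq1$ be an automorphism of $M$. We prove that every automorphism fixing pointwise the largest initial segment fixed pointwise by $g$ is a product of 200 conjugates of $g^{\pm1}$. This determines all normal subgroups of $\operatorname{Aut}(M)$ and proves a conjecture of Kaye from 1994.

## 1. Introduction

Throughout, $M$ is a countable recursively saturated model of PA, and $G=\operatorname{Aut}(M)$ carries the topology of pointwise convergence. For $g\in G$ let
$$I(g)=\{a\in M: gx=x\text{ for all }x\le a\}.$$
This cut is closed under exponentiation, since a number is determined by its binary digits. Smoryński [11] proved that every cut closed under exponentiation has this form. For a cut $I$ put
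$$G_{(I)}=\{g:I(g)\supseteq I\},\qquad G_{(>I)}=\{g:I(g)\supsetneq I\}.$$
Both groups are normal in $G$ if $I$ is $G$-invariant.

**Previous results.** Kaye [4] proved that every *closed* normal subgroup of $G$ is $G_{(I)}$ for an invariant cut $I$ closed under exponentiation. He conjectured that every other normal subgroup is $G_{(>I)}$ for such a cut. Closed normal subgroups have since been studied for saturated models by Nurkhaidarov and Shochat [9]. Bahrami [1] extended Kaye's theorem to $G_{(I)}$ for strong cuts $I$, and proved that the proper normal subgroups of these groups are meagre. Her paper, of April 2026, records the conjecture as open. See [6, 7] for background.

**New results.**

**Theorem A.** *Let $1\ne g\in G$ and $I=I(g)$. Every element of $G_{(I)}$ is a product of 200 conjugates of $g$ and $g^{-1}$ by elements of $G_{(I)}$.*

**Theorem B (Kaye's conjecture).** *The nontrivial normal subgroups of $G$ are exactly the nontrivial groups of the form $G_{(I)}$ or $G_{(>I)}$, where $I$ is a proper invariant cut closed under exponentiation.*

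**Corollary C.** *For every proper cut $I$ closed under exponentiation, $G_{(I)}/G_{(>I)}$ is simple. If $M\models\operatorname{Th}(\mathbb N)$, then $G_{(>\omega)}$ is the only nontrivial proper normal subgroup of $G$.*

We assume neither arithmetic saturation of $M$ nor strength of $I$.

**Method.** Our method shares a feature with the one that Enayat, Kaufmann and McKenzie [2], following Paris and Mills [10], use to construct automorphisms with a prescribed fixed cut. A partition argument costing a bounded number of exponentials can be carried out arbitrarily close above a cut closed under exponentiation. They apply this to the Erdős–Rado theorem. We apply it to the weak regularity lemma of Frieze and Kannan [3], in order to analyse a *given* automorphism.

We show that products of conjugates of $g$ realize all pairs in certain well-connected relations coded in $M$ (Sections 5 and 6). Composing five such relations sends every element into a fixed set whose size is just above $I$, and on such sets automorphisms are easy to control (Section 3). The proof ends with a Baire category argument of the kind introduced by Lascar [8] and developed by Tent and Ziegler [12].

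## 2. Preliminaries

Fix $g\ne1$, and put $I=I(g)$ and $H=G_{(I)}$. Let $H_a$ be the stabilizer of $a$ in $H$. Write $x\equiv_a y$ if some element of $H_a$ sends $x$ to $y$, and $x\equiv y$ if some element of $H$ does.

Tuples are identified with their codes, and $[n]=\{0,\dots,n-1\}$. Finite sets and sequences are meant in the sense of $M$, and are elements of $M$. A *measure* is a rational probability distribution, in the sense of $M$, on a finite set. The finite combinatorics we use, including the minimax theorem and Hoeffding's inequality, is carried out in $M$.

"For all small $\delta>I$" means for all $\delta$ with $I<\delta\le\delta_0$, for some $\delta_0>I$. By overspill, a definable property of all elements of $I$ holds for all small $\delta>I$. In particular, if $F$ is definable and bounded by a tower of exponentials of standard height, and $d>I$, then $F(\delta)<d$ for all small $\delta>I$.

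Write $x\sim_d y$ if $M\models\forall i<d\,(\varphi(x,i)\leftrightarrow\varphi(y,i))$ for every standard formula $\varphi$. The next lemma is a form of the Kotlarski–Smoryński–Vencovská lemma (see [6, 7]).

**Lemma 2.1.** *We have $x\equiv y$ if and only if $x\sim_d y$ for some $d>I$. In that case there is $e>I$, depending only on $d$, such that $(x,i)\equiv(y,i)$ for all $i<e$.*

*Proof.* Let $(\varphi_n)$ enumerate the formulas recursively. Suppose $y=\alpha x$ with $\alpha\in H$, and fix $c>I$. Recursive saturation gives a finite set $T$ such that $\langle n,i\rangle\in T\leftrightarrow\varphi_n(x,i)$ for standard $n$ and all $i<c$. The sets $T$ and $\alpha T$ agree on $I$, hence on a longer initial segment. So $x\sim_d y$ for some $d>I$.

Conversely, suppose $x\sim_d y$. Choose $e>I$ with $\langle e,t\rangle<d$ for all $t<2^{e^2}$. Given $u$, the truth table of standardly many formulas $\varphi(x,u,i)$, for $i<e$, is coded by some $t<2^{e^2}$. The assertion that some $u$ has this table transfers from $x$ to $y$. Recursive saturation therefore gives $v$ with $(x,u)\sim_e(y,v)$. Back-and-forth yields an automorphism sending $x$ to $y$. It fixes $I$ pointwise because every bound used exceeds $I$.

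For the last assertion, choose $e>I$ so that pairs from $[e]$ have codes below $d$. Then $(x,i)\sim_e(y,i)$ for $i<e$. ∎

**Lemma 2.2.** *Given $a$, a finite set $X$ and $c>I$, there is a sequence of maps $\pi_\delta:X\to[2^{\delta^2}]$, for $\delta<c$, such that whenever $\delta>I$ and $\pi_\delta(x)=\pi_\delta(y)$, we have $(a,x)\sim_\delta(a,y)$, and hence $x\equiv_a y$.*

*Proof.* Take a finite set $T$ with $\langle n,x,i\rangle\in T\leftrightarrow\varphi_n(a,x,i)$ for standard $n$, $x\in X$ and $i<c$. Let $\pi_\delta(x)$ record the entries of $T$ at $x$ with $n,i<\delta$. ∎

We call such maps *colourings of $X$ over $a$*. Write $c\ll c'$ if $t(c)<c'$ for every parameter-free definable function $t$.

**Lemma 2.3.**

1. *If $I<c\ll c'$ and $a$ is a tuple of elements $\le c$, then for every $x$ there is $x'<c'$ with $(a,x')\sim_c(a,x)$.*
2. *For every $a$ there is a sequence $z$ with the following property. For each $d>I$ there is $e>I$ such that, for every $x\in M$, some $l<d$ satisfies $z_l\equiv_{a,i}x$ for all $i<e$.*
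3. *If $u\equiv v$, then for every $b$ there is $b'\equiv b$ with $u\equiv_{b'}v$.*

*Proof.* (1) For standardly many formulas, the least $x'$ with the same truth table as $x$ is bounded by a parameter-free definable function of $c$. Apply recursive saturation.

(2) Take $c,c'$ as in (1), and colourings $\pi_\delta$ of $[c']$ over $a$. For $\delta=0,1,\dots$ in turn, list one member of each colour class of $\pi_\delta$. Let $z$ be the resulting sequence. Given $d$, choose $\delta>I$ so that the blocks up to $\delta$ have total length less than $d$. Now apply (1) and Lemma 2.1.

(3) Say $u\sim_d v$ with $d>I$. Choose $e>I$ with $\langle e,t,i\rangle<d$ for all $t<2^{e^2}$ and $i<e$. The conditions $b'\sim_e b$ and $(u,b')\sim_e(v,b')$ form a recursive type in $b'$. Any standard finite part is satisfied by the least element with the relevant truth table $t$, because that element is definable from $e$ and $t$. ∎

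## 3. Boxes

Put $C(f,a)=\{\alpha f\alpha^{-1}:\alpha\in H_a\}$. For standard $n$, a *box of pattern* $(\varepsilon_1,\dots,\varepsilon_n)\in\{\pm1\}^n$ is a set
$$S=C(f_1,a_1)\cdots C(f_n,a_n),$$
where each $f_i$ is an $H$-conjugate of $g^{\varepsilon_i}$. Products and inverses of boxes are boxes. Write $x\to_S y$ if $kx=y$ for some $k\in S$. We use two facts.

- **Invariance.** The relation $\to_S$ is $H_a$-invariant, where $a=(a_1,\dots,a_n)$.
- **Shrinking.** Given $k\in S$ and $b\in M$, there is a box $S'\subseteq S$ of the same pattern all of whose members send $b$ to $kb$.

For shrinking, write $k=f_1'\cdots f_n'$ with $f_i'\in C(f_i,a_i)$. Use the factors $C(f_i',a_i')$, where $a_i'$ codes $a_i$ together with $b,f_n'b,f_{n-1}'f_n'b,\dots,kb$.

The counting in the next proof adapts an argument of Kaye [4].

**Lemma 3.1.** *There is a pattern of length 4 such that every box $S$ of that pattern has the following property: for some $a'\in M$ and $d>I$, if $u,v<d$ and $u\equiv_{a'}v$, then $u\to_S v$.*

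We call boxes of this pattern *basic*.

*Proof.* The automorphism $g$ moves arbitrarily small elements above $I$. So for one choice of $\gamma\in\{g,g^{-1}\}$ there are arbitrarily small $\nu>I$ with $\gamma\nu<\nu$. Use the pattern of $\gamma^{-1}\gamma\gamma^{-1}\gamma$. Passing to a smaller box, we may suppose that the four factors are $C(\beta_t^{-1}\gamma^{\pm1}\beta_t,a)$, with $\beta_t\in H$ and a common $a$.

By Lemma 2.1 there is $d_0>I$ such that $(a,u,v)\equiv(\beta_ta,u,v)$ for all $t$ and all $u,v<d_0$. Choose $d>I$ with $d,\gamma d\le d_0$. Write $u\rightsquigarrow m$ if $(u,m)\equiv_a(x,\gamma x)$ for some $x<d$. In that case
$$(a,u,m)\equiv(\beta_ta,x,\gamma x)\equiv(a,\beta_t^{-1}x,\beta_t^{-1}\gamma x),$$
so for each $t$ some member of $C(\beta_t^{-1}\gamma\beta_t,a)$ sends $u$ to $m$.

Call $u,u'$ *linked* if $u\rightsquigarrow m$ and $u'\rightsquigarrow m$ for some $m$. This relation is symmetric and $H_a$-invariant. If some element is linked to both $u$ and $v$, then $u\to_S v$.

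Take colourings $\pi=(\pi_\delta)$ of $[d]^2$ over $a$, and put $a'=(d,\pi)$. For $u<d$, recursively define $z_i^{u,\delta}$ to be the least $z<d$ such that
$$\pi_\delta(z_l^{u,\delta},z)=\pi_\delta(z_l^{u,\delta},u)\quad\text{for all }l<i.$$
Such a $z$ exists, since $u$ qualifies. For $i,\delta\in I$, the element $z_i^{u,\delta}$ is definable from $a'$, $\delta$ and the list of colours on the right, whose code lies in $I$. So it is fixed by $H_{a'}$.

Let $u,v<d$ with $u\equiv_{a'}v$. Then $z_i^{u,\delta}=z_i^{v,\delta}$ for all $i,\delta\in I$, and hence for all $i,\delta<e$, for some $e>I$. Choose $\nu>I$ with $\gamma\nu<\nu$ and $n:=\nu!<e$. Then choose $\delta>I$ with $2^{\delta^2}<\nu$. The sequence $z=(z_i^{u,\delta})_{i<n}$ satisfies
$$(z_i,z_{i'})\equiv_a(z_i,u)\equiv_a(z_i,v)\qquad(i<i'<n).\tag{1}$$

Take a colouring $\pi'_\delta$ of $[n]\times[\gamma n]$ over $(a,z,\gamma z)$. For each $j<\gamma n$, at most $2^{\delta^2}$ indices are alone in their colour class under $\pi'_\delta(\cdot,j)$. Since $\gamma n=(\gamma\nu)!\le n/\nu$, some $i<n$ is not alone for any $j$. Taking $j=\gamma i$, we obtain $i'\ne i$ with $(i,j)\equiv_{a,z,\gamma z}(i',j)$. As $(\gamma z)_j=\gamma(z_i)$, this gives
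$$(z_i,\gamma(z_i))\equiv_a(z_{i'},\gamma(z_i)).$$
So $z_i$ and $z_{i'}$ are linked. By (1), $z_{\min(i,i')}$ is linked to both $u$ and $v$. ∎

**Lemma 3.2.** *There is a pattern of length 1 such that for every box $S$ of that pattern there is $c$ with the following property: for every $x\in M$ there is $y<c$ with $x\to_S y$.*

*Proof.* We first recall why there are arbitrarily large $c$ with $c\ll gc$ or $gc\ll c$. This is Kotlarski's moving gaps lemma (see [6]).

Fix $n>I$. Above any given bound, recursive saturation provides a sequence $s$ with $s_0\ll s_1\ll\dots\ll s_{2n}$. If no term has the desired property, then $s_{2j}<g(s_{2j+1})<s_{2j+2}$ for all $j<n$. Hence $gj$ is the unique $j'<gn$ with $s_{2j}<(gs)_{2j'+1}<s_{2j+2}$. So $g$ is definable on $[n]$, and by induction it is the identity there. This contradicts $n>I$.

Consequently, for one sign $\varepsilon$, every conjugate $f$ of $g^\varepsilon$ has arbitrarily large $c$ with $c\ll f^{-1}c$. For $S=C(f,a)$, take such a $c$ above $a$ and $I$. Given $x$, Lemma 2.3(1) provides $\alpha\in H_{a,c}$ with $\alpha^{-1}x<f^{-1}c$. Then $\alpha f\alpha^{-1}x<c$. ∎

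## 4. Good relations

This section is finite combinatorics. For $N\subseteq X\times Y$, write $N(x)$ and $N^{-1}(y)$ for neighbourhoods, and $N[V]=\bigcup_{x\in V}N(x)$. Say that $N$ has *complexity at most $s$* if there are partitions of $X$ and $Y$, each with at most $2^s$ parts, such that $N$ is a union of products of parts. For an integer $q\ge4$ put $q_l=q^{4^l}$.

Let $\lambda,\mu$ be measures on $X,Y$, and let $P=\lambda\times\mu$. A *$q$-descent of $N$* for $P$ is a sequence of relations $N_0,\dots,N_L=N$ such that $N_l$ has complexity at most $q_l^{64}$ and, for all $l<L$ and all rectangles $Q=A\times B$,
$$P(N_{l+1}\setminus N_l)\le q_l^{-8},\tag{2}$$
$$P(N_l\cap Q)\le q_l^{8}\bigl(P(N_{l+1}\cap Q)+q_l^{-32}\bigr).\tag{3}$$
A descent can be lengthened by repeating $N$. Since $q_{l+1}^{-8}=q_l^{-32}$, downward induction using (3) gives
$$Q\cap N=\varnothing\ \Longrightarrow\ P(N_l\cap Q)\le q_l^{-8}.\tag{4}$$

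**Lemma 4.1.** *A $q$-descent always exists.*

*Proof.* Choose $L$ so large that $N$ has complexity at most $q_L^{64}$. Given $N_{l+1}$, put $\eta=q_l^{-32}$. Weak regularity [3] gives partitions of $X$ and $Y$, each with at most $2^{\eta^{-2}}$ parts, such that the conditional expectation $\rho$ of $1_{N_{l+1}}$ on the product partition satisfies
$$\Bigl|\int_Q(1_{N_{l+1}}-\rho)\,dP\Bigr|\le\eta$$
for every rectangle $Q$. Indeed, refining by a violating rectangle at most doubles each partition and increases $\int\rho^2\,dP\le1$ by more than $\eta^2$.

Put $N_l=\{\rho\ge q_l^{-8}\}$. Then $P(N_{l+1}\setminus N_l)$ is the integral of $\rho$ outside $N_l$, which gives (2). The inequality $1_{N_l}\le q_l^8\rho$ gives (3). ∎

Call $N$ *$q$-good* if for every measure $\lambda$ on $X$ there are a measure $\mu$ on $Y$ and a $q$-descent of $N$ for $\lambda\times\mu$ such that
$$\lambda\{x:\mu(N_0(x))<q^{-2}\}<1/q,\qquad \mu\{y:\lambda(N_0^{-1}(y))<q^{-2}\}<1/q.\tag{5}$$

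**Lemma 4.2.** *Let $N^t\subseteq X_{t-1}\times X_t$, for $t=1,\dots,5$, be relations between nonempty finite sets. Suppose that $N^3$ is $q^6$-good and the other four are $q$-good. Then there is $Z\subseteq X_5$, with $|Z|\le2^{2^{q^{384}}}$, such that every $x\in X_0$ has a path through $N^1,\dots,N^5$ ending in $Z$.*

*Proof.* Let $R\subseteq X_0\times X_2$ be the composite of $N^1$ and $N^2$. We claim:
$$\text{for every measure }\lambda_0\text{ on }X_0\text{ there is }z\text{ with }\lambda_0(R^{-1}(z))\ge q^{-5}.\tag{6}$$

Apply goodness twice, obtaining measures $\lambda_1,\lambda_2$ and descents of a common length $L$. Let $T_l$ be the product measure of
$$\{(x,y,z):(x,y)\in N^1_l,\ (y,z)\in N^2_l,\ (x,z)\notin R\}.$$
Then $T_L=0$. For fixed $z$, the last two conditions define a rectangle in $(x,y)$, so (3) lets us replace $N_l^1$ by $N^1_{l+1}$. Fixing $x$ then lets us replace $N_l^2$ by $N^2_{l+1}$. We obtain
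$$T_l\le q_l^{16}\bigl(T_{l+1}+2q_l^{-32}\bigr),$$
and hence $T_l\le q_l^{-8}$ by downward induction.

By (5), the triples with $(x,y)\in N_0^1$ and $(y,z)\in N_0^2$ have measure at least $(1-2/q)q^{-4}$. Therefore
$$(\lambda_0\times\lambda_2)(R)\ge\tfrac12q^{-4}-q^{-8}\ge q^{-5},$$
which proves (6). The same claim holds for the composite $R'$ of $N^4$ and $N^5$.

By (6) and the minimax theorem, there is a measure $\lambda$ on $X_2$ with $\lambda(R(x))\ge q^{-5}$ for *every* $x\in X_0$. Put $s=q^6$. Goodness of $N^3$, applied to $\lambda$, gives a measure $\mu$ on $X_3$ and an $s$-descent with first term $N_0$. Fix a partition of $X_3$ into at most $2^{s^{64}}$ parts witnessing the complexity of $N_0$. For each union $U$ of parts with $\mu(U)>0$, use (6) for $R'$ to choose $z_U\in X_5$ with
$$\mu(R'^{-1}(z_U)\mid U)\ge q^{-5}.$$
Let $Z$ be the set of these points. It has the required size.

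Let $x\in X_0$ and $V=R(x)$. Since $\lambda(V)\ge2/s$, (5) shows that $N_0\cap(V\times X_3)$ has measure at least $s^{-3}$. Hence
$$U=\{y:\lambda(V\cap N_0^{-1}(y))\ge s^{-3}/2\}$$
is a union of parts with $\mu(U)\ge s^{-3}/2$. Put $B=X_3\setminus N^3[V]$. The rectangle $V\times B$ misses $N^3$, so (4) gives $\mu(U\cap B)\le2s^{-5}$. Thus $\mu(B\mid U)\le4s^{-2}<q^{-5}$. It follows that $R'^{-1}(z_U)$ meets $N^3[V]$, which gives a path from $x$ to $z_U$. ∎

## 5. An avoidance lemma for arbitrary automorphisms

Let $k\in H$. Call a construction *$k$-uniform* if its output is obtained from its input by a fixed standard finite composition of definable functions, $k$ and $k^{-1}$. Call a family indexed by $I$ *coded* if it is the restriction of a sequence in $M$. For $j\in I$ we have $k^{\pm1}(z_j)=(k^{\pm1}z)_j$. Therefore **a $k$-uniform construction turns coded families of inputs into coded families of outputs.**

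Put $h=1100$.

**Lemma 5.1.** *Let $r,p\in I$, with $r\ge1$ and $p\ge h^{2^r}$, and put $q=p^{12}$. Let $\lambda$ be a measure on a finite set $X$, and put $Y=kX$ and $\mu=k\lambda$. Suppose $(E_l)_{l\le L}$ is a sequence of subsets of $X\times Y$ such that $E_l$ has complexity at most $q_l^{65}$ and $(\lambda\times\mu)(E_l)\le1/q_l$. Then one can construct $k$-uniformly a sequence $(x_i)_{i<r}$ in $X$ with*
$$(x_i,k(x_j))\notin\bigcup_{l\le L}E_l\qquad(i<j<r).$$

*Proof.* Put $p_l=p^{4^l}$, so that $q_l=p_l^{12}$ and $\prod_{m\le l}p_m\le p_l^{4/3}$.

The automorphism $k$ need not fix the levels $l$. For a sequence $\mathcal P$, the notation $(k\mathcal P)_l$ always means the $l$-th term of the sequence $k\mathcal P$. Since $k$ fixes $p$, bounds in terms of $p_l$ that hold at every level of a sequence also hold at every level of its images under $k^{\pm1}$.

*Trees of cells.* Let $\mathcal A,\mathcal B$ be sequences of partitions of $X,Y$ witnessing the complexity bounds. For $l\le\max(L,k^{-1}L)$, let $\mathcal P_l$ be the common refinement of those $\mathcal A_m$ and $(k^{-1}\mathcal B)_m$, with $m\le l$, that are defined. Put $\mathcal P_{-1}=\{X\}$. Then
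$$\log_2|\mathcal P_l|\le2\sum_{m\le l}q_m^{65}\le q_l^{66}=p_l^{792}.$$
For $l\le L$, the set $E_l$ is a union of products of parts of $\mathcal P_l$ and $(k\mathcal P)_l$.

A *cell* is a part of positive measure, tagged with its level. Its *children* are the cells of the next level contained in it. We use this language for $\mathcal P$, $k\mathcal P$ and $k^{-1}\mathcal P$, with the measures $\lambda$, $\mu$ and $k^{-1}\lambda$ respectively.

*Forbidden children.* Put $\Phi=\sum_l p_l^6\,1_{E_l}$, and let $\Phi(C,D)$ denote the average of $\Phi$ on $C\times D$. Then $\Phi(X,Y)\le\sum_lp_l^{-6}\le1$. For $l\le L$ and cells $C\in\mathcal P_{l-1}$, $C'\in\mathcal P_l$ and $D\in(k\mathcal P)_{l-1}$, put
$$F^X(C,D)=\{\text{children }C''\text{ of }C:\Phi(C'',D)>p_l^2\,\Phi(C,D)\},$$
$$F^Y(C',D)=\{\text{children }D'\text{ of }D:\Phi(C',D')>p_l^2\,\Phi(C',D)\}.$$
By Markov's inequality, each of these sets has conditional measure at most $p_l^{-2}$ in the parent cell.

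Suppose $x,y$ lie in chains of cells $(C_l),(D_l)$ such that
$$C_l\notin F^X(C_{l-1},D_{l-1}),\qquad D_l\notin F^Y(C_l,D_{l-1})\qquad(l\le L).\tag{7}$$
Then $\Phi(C_l,D_l)\le\prod_{m\le l}p_m^4<p_l^6$, so $(x,y)\notin E_l$ for every $l\le L$. It therefore suffices to arrange (7).

Put $F^*=k^{-1}F^Y$. For $l\le k^{-1}L$, this function assigns to cells $B\in(k^{-1}\mathcal P)_l$ and $C\in\mathcal P_{l-1}$ a set of children of $C$ of conditional measure at most $p_l^{-2}$. Below, conditions on $F^X$ and $F^*$ are imposed only at the levels where they are defined.

A *rule* assigns to each cell of $\mathcal P$, other than those of the last level, a nonempty list of its children, with repetitions allowed. A cell is *reached* by a rule if it is the root, or occurs in the list of a reached cell. We construct rules in four steps. In each step, $C$ ranges over the cells of level $l-1$.

*Step 1.* Choose a rule $\sigma$, with lists of length $p_l^{800}$, such that every set $F^X(C,D)$ and every set $F^*(B,C)$ occupies at most a fraction $2p_l^{-2}$ of the list $\sigma(C)$.

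To see that this is possible, sample the entries independently according to their conditional measures. There are at most $2\cdot2^{p_l^{792}}$ sets to consider. By Hoeffding's inequality, each fails with probability at most $\exp(-2p_l^{796})$.

Each of $\sigma$, $k\sigma$ and $k^{-1}\sigma$ reaches at most $p_l^{1067}$ cells of level $l$.

*Step 2.* Choose a rule $\tau$ whose list $\tau(C)$ consists of $p_l$ entries from $\sigma(C)$, such that fewer than $h$ entries of $\tau(C)$ lie in each of the following sets:

- $F^X(C,D)$, for $D$ reached by $k\sigma$;
- $F^*(B,C)$, for $B$ reached by $k^{-1}\sigma$.

Again sample independently. There are at most $2p_l^{1067}$ sets, and each fails with probability at most $\binom{p_l}{h}(2p_l^{-2})^h\le p_l^{-h}$. So $\tau$ exists. Applying $k$ to the second requirement gives:
$$\text{if }C'\text{ is reached by }\sigma,\text{ fewer than }h\text{ entries of }(k\tau)(D)\text{ lie in }F^Y(C',D).\tag{8}$$

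*Step 3.* Delete from $\tau(C)$ all entries lying in $F^X(C,D)$ for some $D$ reached by $k\tau$. There are at most $p_l^{1/3}$ such cells $D$ of level $l-1$, and all are reached by $k\sigma$. So at most $hp_l^{1/3}\le p_l/2$ entries are deleted. Call the resulting rule $\theta$.

*Step 4.* For $j<r$, let $\theta_j$ keep only the first
$$b_{l,j}=h^{2^{l+j}}\le p_l/2$$
entries of $\theta(C)$. For $j\ge1$, the rule $\theta_{j-1}$ reaches at most $\prod_{m\le l}b_{m,j-1}\le b_{l,j}/h$ cells of level $l$.

The lists of $k(\theta_j)$ have length $b_{l,j}$, since $j\in I$, and they are sublists of the lists of $k\tau$. By (8), we can therefore follow $k(\theta_j)$ from the root to the last level, along a chain $(D_l)$, in such a way that
$$D_l\notin F^Y(C',D_{l-1})\quad\text{for all }l\le L\text{ and all }C'\in\mathcal P_l\text{ reached by }\theta_{j-1}.$$
For $j=0$, follow any chain of $k(\theta_0)$. Choose $y_j$ in the last cell of the chain, and put $x_j=k^{-1}(y_j)$. Then $x_j$ lies in a chain of cells following $\theta_j$.

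For $i<j$, the pair $(x_i,y_j)$ satisfies the first half of (7) by Step 3, and the second half by Step 4.

Finally, make every choice the least possible. Each step is then one definable operation, performed at all levels at once, on earlier objects and their images under $k^{\pm1}$. So the construction is $k$-uniform. ∎

## 6. Sending every element into a small set

Put $r(\delta)=2^{\delta^2}+1$ and $q(\delta)=\bigl(h^{2^{r(\delta)}}\bigr)^{12}$. Both functions map $I$ into $I$.

**Lemma 6.1.** *Let $S$ be a basic box, $X$ a nonempty finite set, and $m\in\{1,6\}$. There are a nonempty finite set $Y$ and a sequence $(R_\delta)$ of subsets of $X\times Y$ such that, for all small $\delta>I$, the relation $R_\delta$ is $q(\delta)^m$-good and is contained in $\to_S$.*

*Proof.* Fix $k\in S$, and put $Y=kX$. Choose $a$ such that $\to_S$ is $H_a$-invariant, and take colourings $\pi_\delta$ of $X\times Y$ over $a$. We diagonalize against all unions of colour classes that are not good.

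Let $\delta\in I$ and $J\subseteq[2^{\delta^2}]$. Put $q=q(\delta)^m$ and $N=\pi_\delta^{-1}(J)$. Suppose $N$ is not $q$-good, and let $\lambda$ be the least measure witnessing this. Put $\mu=k\lambda$, and take the least $q$-descent $(N_l)$ of $N$ for $\lambda\times\mu$. One of the two sets in (5) has measure at least $1/q$. If the first does, call it $V$. Otherwise let $V$ be the image of the second under $k^{-1}$.

Since $k$ fixes $q$, both $\lambda(V)$ and $\mu(kV)$ are at least $1/q$. Put $\lambda'=\lambda(\cdot\mid V)$, so that $k\lambda'=\mu(\cdot\mid kV)$, and let $P'=\lambda'\times k\lambda'$. The choice of $V$ gives $P'(N_0)\le1/q$. By (2),
$$P'(N_{l+1}\setminus N_l)\le q^2q_l^{-8}\le1/q_{l+1}.$$
The set $N_{l+1}\setminus N_l$ has complexity at most $q_l^{64}+q_{l+1}^{64}\le q_{l+1}^{65}$. So Lemma 5.1 applies to $\lambda'$ and the sets $E_0=N_0$, $E_{l+1}=N_{l+1}\setminus N_l$, which cover $N$. It gives elements $x_{\langle\delta,J,i\rangle}\in X$ with
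$$\bigl(x_{\langle\delta,J,i\rangle},k(x_{\langle\delta,J,j\rangle})\bigr)\notin\pi_\delta^{-1}(J)\qquad(i<j<r(\delta)).\tag{9}$$

At every other index in $I$, use a fixed element of $X$. This construction is $k$-uniform, so the resulting family is the restriction to $I$ of a sequence $x\in M$. We may assume that all entries of $x$ lie in $X$. Put $y=kx$.

Shrink $S$ to a basic box $S'$ all of whose members send $x$ to $y$. Apply Lemma 3.1 to $S'$, obtaining $a'$ and $d>I$, with $d$ below the lengths of $x$ and $y$. Take colourings $\pi'_\delta$ of $[d]$ over $a'$.

For all $\delta$ up to some $\delta_0>I$, both colourings are defined and all the codes $\langle\delta,J,i\rangle$ lie below $d$. For each such $\delta$ and each $J$, the pigeonhole principle gives $i<j<r(\delta)$ with
$$\pi'_\delta(\langle\delta,J,i\rangle)=\pi'_\delta(\langle\delta,J,j\rangle).$$
Take the least such pair, and define in $M$
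$$w_{\delta,J}=(x_{\langle\delta,J,i\rangle},y_{\langle\delta,J,j\rangle}),\qquad J_\delta=\{\pi_\delta(w_{\delta,J}):J\subseteq[2^{\delta^2}]\},\qquad R_\delta=\pi_\delta^{-1}(J_\delta).$$

Suppose $\delta>I$. By Lemmas 2.2 and 3.1, some member of $S'$ sends $\langle\delta,J,i\rangle$ to $\langle\delta,J,j\rangle$. It also sends $x$ to $y$, so the pair $w_{\delta,J}$ belongs to $\to_S$. By invariance, so does its whole $\pi_\delta$-class. Hence $R_\delta$ is contained in $\to_S$.

Suppose $\delta\in I$. If $R_\delta$ were not $q(\delta)^m$-good, then (9) would give $w_{\delta,J_\delta}\notin R_\delta$, contrary to the definition of $J_\delta$. So $R_\delta$ is $q(\delta)^m$-good for every $\delta\in I$. Goodness is definable, and overspill completes the proof. ∎

**Proposition 6.2.** *There is a pattern of length 21 such that, for every box $S$ of that pattern, there is a sequence $y$ with the following property: for all $x\in M$ and $d>I$, there is $j<d$ with $x\to_S y_j$.*

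*Proof.* Let $S=S_5S_4S_3S_2S_1S_0$, where $S_0$ has the pattern of Lemma 3.2 and the other factors are basic. Take $c$ from that lemma, and put $X_0=[c]$. Apply Lemma 6.1 successively to $S_1,\dots,S_5$, with $m=6$ for $S_3$ and $m=1$ otherwise. This gives finite sets $X_1,\dots,X_5$ and relations $R^t_\delta\subseteq X_{t-1}\times X_t$.

Let $Z_\delta$ be the least set satisfying the conclusion of Lemma 4.2 for these relations and $q=q(\delta)$, or the empty set if there is none. For all small $\delta>I$ such a set exists, and every $x\in M$ satisfies $x\to_S z$ for some $z\in Z_\delta$.

Let $y$ list $Z_0,Z_1,\dots$ in order, up to an index above $I$. The total length of the blocks up to $\delta$ is bounded by a tower of exponentials in $\delta$ of standard height. So, given $d>I$, this length is less than $d$ for all small $\delta>I$. ∎

## 7. Proofs of the main results

**Proposition 7.1.** *There is a pattern of length 50 such that every box of that pattern is dense in some nonempty open subset of $H$.*

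*Proof.* Let $S=S_RS_2S_1S_L$, where $S_1,S_2$ are basic, and $S_L$ and $S_R^{-1}$ have the pattern of Proposition 6.2. Fix $k_1\in S_1$ and $k_2\in S_2$, and put $k=k_2k_1$.

*The outer factors.* Let $y,y'$ be the sequences given by Proposition 6.2 for $S_L$ and $S_R^{-1}$, and put $y''=k^{-1}y'$. For every $v\in M$ and $e>I$, there are $f_L\in S_L$, $f_R\in S_R$ and $j,j'<e$ with
$$f_Lv=y_j,\qquad k^{-1}f_R^{-1}v=y''_{j'}.$$
For the second equation, use the proposition with the bound $ke$. Let $z$ be the sequence given by Lemma 2.3(2) for the parameter $(y,y'')$. We conclude:

**(a)** For all $v\in M$ and $d>I$, there are $f_L\in S_L$ and $f_R\in S_R$ such that for every $x\in M$ there is $l<d$ with $z_l\equiv_{f_Lv,\;k^{-1}f_R^{-1}v}x$.

*The middle factors.* Shrink $S_1$ to a box $S_1'$ whose members send $z$ to $k_1z$. Shrink $S_2$ to a box $S_2'$ whose members send $k_1z$ to $kz$. Take $a'$ and $d_0>I$ satisfying Lemma 3.1 for both boxes.

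By Lemma 2.1, we may decrease $d_0$ so that $(a',j)\equiv(ka',j)$ for all $j<d_0$. Choose $d>I$ with $d,kd\le d_0$. For $l<d$ we then have $(a',l)\equiv(ka',kl)\equiv(a',kl)$, so $l\equiv_{a'}kl$.

Let $u$ be the sequence given by Lemma 2.3(2) for the parameter $(a',d)$. Define a sequence $w$ by $w_i=(k_1z)_{u_i}$. Given $l<d$ and $e>I$, there is $i<e$ with $u_i\equiv_{a',d}l$. In particular $u_i<d$. By Lemma 3.1, $l\to_{S_1'}u_i$ and $u_i\to_{S_2'}kl$. Therefore:

**(b)** For all $l<d$ and $e>I$, there is $i<e$ with $z_l\to_{S_1}w_i\to_{S_2}k(z_l)$.

*Density.* Choose $a$ such that $\to_{S_1S_L}$ and $\to_{S_RS_2}$ are both $H_a$-invariant. Apply (a) to $v=(a,w)$ and the number $d$ just chosen, and put
$$f=f_Rkf_L,\qquad B=(v,f^{-1}v).$$
We show that $fH_B$ lies in the closure of $S$. Since tuples are coded by single elements, it suffices to prove $b\to_S f'b$ for all $f'\in fH_B$ and $b\in M$.

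We have $f_LB=(f_Lv,k^{-1}f_R^{-1}v)$. So (a) gives $l<d$ with $z_l\equiv_{f_LB}f_Lb$. Put $x=f_L^{-1}(z_l)$. Then $x\equiv_B b$. Since $f'f^{-1}$ fixes $v$, it follows that
$$x\equiv_v b,\qquad fx\equiv_v fb\equiv_v f'b.$$
By Lemma 2.1, there is $e>I$ such that
$$x\equiv_{a,w_i}b\quad\text{and}\quad fx\equiv_{a,w_i}f'b\qquad\text{for all }i<e.\tag{10}$$

Choose $i<e$ as in (b). As $f_Lx=z_l$ and $f_R(k(z_l))=fx$, we have
$$x\to_{S_1S_L}w_i\to_{S_RS_2}fx.$$
By (10) and invariance, $b\to_{S_1S_L}w_i\to_{S_RS_2}f'b$, as required. ∎

**Proof of Theorem A.** The group $H$ is closed in $G$, hence Polish. Let $(\varepsilon_i)$ be the pattern of Proposition 7.1, and define the continuous map
$$W:H^{50}\to H,\qquad W(\beta_1,\dots,\beta_{50})=\prod_{i=1}^{50}\beta_ig^{\varepsilon_i}\beta_i^{-1}.$$
The sets $H_{a_1}\beta_1\times\dots\times H_{a_{50}}\beta_{50}$ form a basis of $H^{50}$, and their images are boxes of this pattern.

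The range $T$ of $W$ is not meagre. Indeed, suppose it were covered by countably many closed nowhere dense sets. By the Baire category theorem, the preimage of one of them would have nonempty interior. That nowhere dense set would then contain a box of our pattern, contradicting Proposition 7.1.

Since $T$ is analytic, it has the Baire property [5, Theorem 21.6]. Pettis's theorem [5, Theorem 9.9] states that, for a nonmeagre set $T$ with the Baire property, $T^{-1}T$ is a neighbourhood of the identity. So $H_b\subseteq T^{-1}T$ for some $b$. As $T$ is invariant under conjugation in $H$, we also have $H_{b'}\subseteq T^{-1}T$ whenever $b'\equiv b$.

Let $f\in H$. Lemma 2.3(3) gives $b'\equiv b$ and $\alpha\in H_{b'}$ with $\alpha b=fb$. Then
$$f=\alpha\,(\alpha^{-1}f)\in H_{b'}H_b\subseteq(T^{-1}T)^2.$$
Thus $f$ is a product of 200 $H$-conjugates of $g^{\pm1}$. ∎

**Proof of Theorem B.** The listed groups are clearly normal. Conversely, let $N\ne1$ be normal in $G$, and put $J=\bigcap_{g\in N}I(g)$. This is a proper invariant cut closed under exponentiation, and $N\subseteq G_{(J)}$.

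If $I(g)=J$ for some $g\in N$, then $N=G_{(J)}$ by Theorem A.

Otherwise $N\subseteq G_{(>J)}$. Let $f\in G_{(>J)}$. Since cuts are linearly ordered by inclusion, some $g\in N$ has $I(g)\subsetneq I(f)$. Theorem A gives $f\in N$. Hence $N=G_{(>J)}$. ∎

**Proof of Corollary C.** By Smoryński's theorem, $G_{(I)}\ne G_{(>I)}$. By Theorem A, every element of $G_{(I)}\setminus G_{(>I)}$ normally generates $G_{(I)}$. So the quotient is simple.

Suppose $M\models\operatorname{Th}(\mathbb N)$. A parameter-free formula satisfied by a nonstandard element then has unboundedly many solutions. By recursive saturation, the type of a nonstandard element is realized cofinally, so its $G$-orbit is unbounded. Hence $\omega$ is the only proper invariant cut. Now apply Theorem B, noting that $G_{(\omega)}=G$, and that $1\ne G_{(>\omega)}\ne G$ by Smoryński's theorem. ∎
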